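\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand*{\N}{\mathbb N}
\newcommand*{\Terms}{\Lambda_\oplus}
\newcommand*{\rappl}[2]{\langle #1\rangle #2}
\newcommand*{\linj}[1]{#1\oplus\mathord\bullet}
\newcommand*{\rinj}[1]{\mathord\bullet\oplus #1}
\newcommand*{\nsubst}[2]{\partial_x #1\cdot #2}
\newcommand*{\pair}[2]{(#1\mid #2)}
\newcommand*{\BT}{\mathit{BT}}
\newcommand*{\NF}{\mathit{NF}}
\newcommand*{\supp}{\mathit{supp}}
\newcommand*{\eBT}{\mathcal N}
\newcommand*{\Parts}{\mathcal Q}

\title[Taylor expansion and the adjoint of resource reduction]
{On the Taylor expansion of $\lambda$-terms\\ and the adjoint of resource reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

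\begin{document}

\begin{abstract}
We give a short proof that normalizing the Taylor expansion of a
$\lambda$-term yields the Taylor expansion of its B\"ohm tree, coefficients
included, in the nondeterministic calculus of Olimpieri and Vaux Auclair.

The proof rests on one identity between natural numbers: for the pairing that
counts the symmetries of resource terms, hereditary head reduction on the
approximants of a term is adjoint to a function. This gives at once the support
of the normal form, its coefficients, and the disjointness of the summands that
define it.

The identity follows from two structural inductions on finite sums. We need no
coherence relation, no rigid terms, and no reduction on infinite linear
combinations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Taylor expansion and normalization}
Quantitative semantics reads a program as a power series~\cite{Gir88}. Ehrhard
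and Regnier turned this reading into syntax: they expand a $\lambda$-term $M$
into an infinite linear combination $M^*$ of \emph{resource terms}, which use
each copy of an argument exactly once. A resource term $s$ always has a normal
form $\NF(s)$, which is a finite sum. Their commutation
theorem~\cite{ER06,ER08} says that these normal forms can be added up, and that
the result is the expansion of the B\"ohm tree of $M$:
\[ \BT(M)^*=\NF(M^*). \]
Olimpieri and Vaux Auclair~\cite{OV22} gave another proof, and extended the
theorem to terms with a choice operator $\oplus$. It is their statement that we
prove. The original one is the case of terms without $\oplus$.

\subsection{Contributions}
Write $T(M)$ for the support of $M^*$, and $m(s)$ for the number of symmetries
of a resource term $s$. In~\cite{OV22} the argument is divided into five steps.
\begin{enumerate}[label={Step \arabic*:},align=left]
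\item Each $s\in T(M)$ has coefficient $1/m(s)$ in $M^*$.
\item The elements of $T(M)$ are pairwise related by a coherence relation.
\item Distinct coherent terms have normal forms with disjoint supports. This is
  what gives a meaning to $\NF(M^*)$.
\item If $s\in T(M)$ and $u$ occurs in $\NF(s)$, it has coefficient $m(s)/m(u)$.
\item The terms occurring in these normal forms are those of $T(\BT(M))$.
\end{enumerate}
Most of the work goes into Step~4, which is obtained by comparing subgroups of
permutation groups in~\cite{ER08}, and automorphism groups in a groupoid of
rigid terms in~\cite{OV22}.

We keep Step~1, drop Step~2, and obtain the other three together, by reading
reduction backwards. Set $\pair st=m(t)$ if $s=t$ and $\pair st=0$ otherwise,
and extend this linearly in $s$. Let $L$ be the hereditary head reduction
strategy. We show that for each $t\in T(L(M))$ there is a term $t^\circ\in T(M)$
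such that
\begin{equation}\label{eq:intro}
  \pair{L(s)}{t}=\pair{s}{t^\circ}\qquad\text{for all }s\in T(M).
\end{equation}
Thus $t$ has an antecedent in $T(M)$, it has only one, and its coefficient in
the reduct of that antecedent is $m(t^\circ)/m(t)$. Identities of this form
compose, so the same holds for normal forms.

The reason for stating these three facts as one identity is that it is easy to
prove by induction, whereas the ratio $m(s)/m(t)$ is not. The pairing of two
multisets is the permanent of the matrix of pairings of their elements. The
Laplace expansion of a permanent is a sum over the ways of splitting a multiset,
and this is the very sum that defines substitution in the resource calculus.
The combinatorics of Step~4 then comes down to exchanging two finite sums
(Lemma~\ref{lem:subst}).

\subsection{Scope and related works}
The calculus, the strategy $L$ and the definition of $\BT(M)^*$ are those
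of~\cite{OV22}. The markers that record choices in resource terms come from
Tsukada, Asada and Ong~\cite{TAO17}, whose approach to coefficients goes through
rigid terms, and are also used by Dal Lago and Leventis~\cite{DLL19}. The idea
of following $L$ on both sides of the expansion is due to Vaux~\cite{Vau19}.
Our preliminary Lemmas~\ref{lem:sn}, \ref{lem:bt} and~\ref{lem:coef}, and the
inclusions of supports in Lemmas~\ref{lem:subst} and~\ref{lem:step}, are
known~\cite{ER08,Vau19,OV22}. We prove them again, so that the argument depends
on no outside result.

The most economical earlier proof that we know is the one outlined
in~\cite[Section~1.3]{OV22}, on the basis of~\cite{Vau19}, which also bypasses
Step~4. There, one shows that substitution and $L$ extend to infinite linear
combinations, which requires bounding the size of antecedents. One then proves
that both commute with Taylor expansion. Finally, one needs a separate argument
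for the convergence of $\NF(M^*)$: either Steps~2 and~3, or the analysis of
normalizable expansions in~\cite[Sections~8 and~9]{Vau19}. Our two inductions
take the place of the middle part, and nothing corresponds to the first and
last parts. They also yield Steps~3 and~4 for the elements of $T(M)$. On the
other hand, the method of~\cite{Vau19} applies to algebraic $\lambda$-terms, and
has been carried over to infinitary reduction~\cite{Cer24,CV25}. We treat
neither. The proofs of the commutation theorem by Barbarossa and
Manzonetto~\cite{BM20} and by Cerda and Vaux Auclair~\cite{CV23} concern
supports only.

The pairing is borrowed from the combinatorics of rooted trees.
Hoffman~\cite{Hof03} uses it to show that growth and pruning are adjoint, and
that the grafting product of Grossman and Larson is dual to the cutting
coproduct of Connes and Kreimer. Lemma~\ref{lem:subst} is an analogue of this
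duality, in which a $\lambda$-term singles out one cut. That an antecedent can
be rebuilt from $M$ and a normal term is already visible in the abstract
machine of~\cite{ER06}, and undoing a substitution by cutting is the usual proof
of subject expansion for non-idempotent intersection types~\cite{dC18}. What we
believe to be new is the adjunction~\eqref{eq:intro} and its use to prove the
commutation theorem.

\subsection{Structure of the paper}
Sections~\ref{sect:calculus} and~\ref{sect:taylor} recall the definitions needed
to state the theorem. Section~\ref{sect:adjoint} contains the main argument: it
introduces the pairing and proves~\eqref{eq:intro}. Section~\ref{sect:nf}
iterates this identity and derives the commutation theorem.

\section{A $\lambda$-calculus with binary choice}\label{sect:calculus}

\subsection{Terms and hereditary head reduction}
The set $\Terms$ of \emph{terms}, taken up to $\alpha$-equivalence, is given by
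\[ M,N,P,Q\Coloneqq x\mid\lambda x.M\mid MN\mid M\oplus N. \]
No equation is imposed on $\oplus$. There are three kinds of \emph{redexes},
listed here with their contracta:
\begin{gather*}
  (\lambda x.P)Q\mapsto P[Q/x],\qquad
  (P\oplus Q)N\mapsto PN\oplus QN,\\
  \lambda x.(P\oplus Q)\mapsto(\lambda x.P)\oplus(\lambda x.Q).
\end{gather*}
A term is \emph{neutral} if it has the form $yQ_1\cdots Q_k$ with $k\ge0$. If
$M$ is a redex, we let $L(M)$ be its contractum. On the other terms we set
\begin{gather*}
  L(x)=x,\qquad L(\lambda x.P)=\lambda x.L(P),\qquad
  L(P\oplus Q)=L(P)\oplus L(Q),\\
  L(PQ)=\begin{cases}
    L(P)\,L(Q)&\text{if $P$ is neutral,}\\
    L(P)\,Q&\text{otherwise.}
  \end{cases}
\end{gather*}
Every term is a sum $P\oplus Q$, or a \emph{head normal form}
$\lambda\vec x.yQ_1\cdots Q_k$, or has a \emph{head redex}: it is
$\lambda\vec x.RQ_1\cdots Q_k$ with $R$ a redex, and $k=0$ if $R$ is an
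abstraction. In these three cases, $L$ acts respectively on $P$ and $Q$, on each
$Q_i$, and by contracting $R$. So $L$ is the \emph{hereditary head reduction}
of~\cite{OV22}.

\subsection{B\"ohm trees}
Add a constant $\bot$ to the syntax, and write $A\le B$ when $B$ is obtained
from $A$ by replacing some occurrences of $\bot$. \emph{Elementary B\"ohm trees}
are generated by
$B\Coloneqq\bot\mid B\oplus B\mid\lambda\vec x.yB_1\cdots B_k$.
Each $M\in\Terms$ determines one, written $\eBT(M)$:
\[
  \eBT(P\oplus Q)=\eBT(P)\oplus\eBT(Q),\qquad
  \eBT(\lambda\vec x.yQ_1\cdots Q_k)=\lambda\vec x.y\,\eBT(Q_1)\cdots\eBT(Q_k),
\]
and $\eBT(M)=\bot$ if $M$ has a head redex. The \emph{B\"ohm tree} $\BT(M)$ is
the set of elementary B\"ohm trees $B$ such that $B\le\eBT(L^n(M))$ for some
$n\in\N$.

\section{Taylor expansion with explicit choices}\label{sect:taylor}

\subsection{Resource terms}
\emph{Resource terms}, again up to $\alpha$-equivalence, and \emph{monomials}
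are given by
\[
  s,t\Coloneqq x\mid\lambda x.s\mid\rappl s{\bar t}\mid\linj s\mid\rinj s,
  \qquad \bar t\Coloneqq[t_1,\dots,t_n].
\]
Monomials are finite multisets, with union written $\bar s\cdot\bar t$. A
\emph{vector} $S=\sum_sS_s\,s$ is a possibly infinite linear combination of
resource terms, or of monomials, with non negative rational coefficients. Its
\emph{support} is $\supp(S)=\{s\mid S_s\ne0\}$. The syntactic constructs extend
to vectors by multilinearity, each coefficient of the result being a finite sum.

To avoid case distinctions, we write every resource term as $c(s_1,\dots,s_k)$,
where the \emph{constructor} $c$ is a variable (with $k=0$) or one of
\begin{gather*}
  \lambda_y(s)=\lambda y.s,\qquad \mathsf l(s)=\linj s,\qquad
  \mathsf r(s)=\rinj s,\\
  @_n(s,t_1,\dots,t_n)=\rappl s{[t_1,\dots,t_n]}\qquad(n\in\N).
\end{gather*}
Abstractions that are being compared are always written with the same bound
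variable, chosen fresh for any substitution at hand. Let
$G_c\subseteq\mathfrak S_k$ consist of the $n!$ permutations that fix the first
position if $c=@_n$, and of the identity alone otherwise. Then a term determines
its constructor $c$, and determines the list $s_1,\dots,s_k$ up to a permutation
in $G_c$.

Let $\bar q=[q_1,\dots,q_n]$. For $I\subseteq\{1,\dots,n\}$, let $\bar q_I$ be
the monomial of the $q_j$ with $j\in I$. Let $\Parts_k(n)$ be the set of tuples
$(I_1,\dots,I_k)$ of pairwise disjoint, possibly empty sets with union
$\{1,\dots,n\}$. In particular, $\Parts_0(n)$ has one element if $n=0$ and none
otherwise. \emph{Multilinear substitution} sums the ways of handing out the
$q_j$, one to each free occurrence of $x$. Formally, $\nsubst x{\bar q}$ is $q_1$
if $n=1$ and $0$ otherwise, and for $c\ne x$,
\begin{equation}\label{eq:subst}
  \nsubst{c(p_1,\dots,p_k)}{\bar q}
  =\sum_{I\in\Parts_k(n)}
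   c(\nsubst{p_1}{\bar q_{I_1}},\dots,\nsubst{p_k}{\bar q_{I_k}}).
\end{equation}
This is the usual definition, with the clauses for applications and monomials
merged. The \emph{redexes} of the resource calculus and their contracta are
\begin{gather*}
  \rappl{\lambda x.p}{\bar q}\mapsto\nsubst p{\bar q},\qquad
  \rappl{\linj p}{\bar q}\mapsto\linj{(\rappl p{\bar q})},\qquad
  \rappl{\rinj p}{\bar q}\mapsto\rinj{(\rappl p{\bar q})},\\
  \lambda x.(\linj p)\mapsto\linj{(\lambda x.p)},\qquad
  \lambda x.(\rinj p)\mapsto\rinj{(\lambda x.p)}.
\end{gather*}
Reduction contracts a redex in any context. A resource term is \emph{normal} if
it contains no redex, and \emph{neutral} if it is a variable applied to zero or
more monomials. As before, $L(s)$ is the contractum of $s$ if $s$ is a redex.
Otherwise
\[ L(c(s_1,\dots,s_k))=c(L(s_1),\dots,L(s_k)), \]
except that $L(\rappl p{\bar q})=\rappl{L(p)}{\bar q}$ when $p$ is not neutral.
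So $L(s)$ is a finite sum with coefficients in $\N$, and we extend $L$ linearly
to such sums.

\begin{lem}\label{lem:sn}
If $s$ is normal then $L(s)=s$. For any $s$, there is $n$ such that $L^n(s)$ is
a sum of normal terms.
\end{lem}
\begin{proof}
The sum $L(s)$ is obtained by contracting disjoint redexes of $s$, which gives
the first claim. If $s$ is not normal, at least one redex is contracted. This
follows by induction, since in the exceptional clause $p$ is a non-neutral
application, and so contains a redex.

Let $|s|$ be the number of constructors in $s$. Let $d(s)$ count the pairs made
of an occurrence of $\mathsf l$ or $\mathsf r$ and an abstraction or application
above it. Contracting a redex of the first kind lowers $|s|$ in each summand.
Contracting any other redex preserves $|s|$ and lowers $d(s)$. Since $L(s)$ is a
finite sum, the second claim follows by lexicographic induction on $(|s|,d(s))$.
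\end{proof}

The sequence $L^n(s)$ is thus eventually constant. Its final value is the
\emph{normal form} $\NF(s)$.\footnote{Reduction is confluent, so any other
strategy gives the same normal form. Our proof makes no use of this.}

\subsection{Taylor expansion of terms}
The \emph{Taylor expansion} of a term, possibly containing $\bot$, is the vector
defined by
\begin{gather*}
  x^*=x,\qquad(\lambda x.P)^*=\lambda x.P^*,\qquad
  (P\oplus Q)^*=(\linj{P^*})+(\rinj{Q^*}),\qquad\bot^*=0,\\
  (PQ)^*=\sum_{n\in\N}\frac1{n!}\,
   \rappl{P^*}{[\underbrace{Q^*,\dots,Q^*}_n]}.
\end{gather*}
We write $T(M)=\supp(M^*)$, and $T(M)^!$ for the set of monomials whose elements
all lie in $T(M)$.

To restate this with constructors, define the \emph{unfoldings}
$M\rhd c(M_1,\dots,M_k)$ of a term by
\begin{gather*}
  x\rhd x(),\qquad\lambda y.P\rhd\lambda_y(P),\qquad
  P\oplus Q\rhd\mathsf l(P),\qquad P\oplus Q\rhd\mathsf r(Q),\\
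  PQ\rhd @_n(P,Q,\dots,Q)\qquad(n\in\N).
\end{gather*}
The constant $\bot$ has none. Then
\begin{align}
  M^*&=\sum_{M\rhd c(M_1,\dots,M_k)}\frac1{|G_c|}\,c(M_1^*,\dots,M_k^*),
  \label{eq:taylor}\\
  T(M)&=\{c(s_1,\dots,s_k)\mid M\rhd c(M_1,\dots,M_k),\
   s_i\in T(M_i)\text{ for all }i\}.\label{eq:support}
\end{align}
A term has at most one unfolding with a given constructor $c$, and that
unfolding satisfies
\begin{equation}\label{eq:unif}
  M_{\sigma(i)}=M_i\qquad\text{for all $\sigma\in G_c$ and all $i$.}
\end{equation}
This is the only form of uniformity that we shall need. It is also clear
from~\eqref{eq:support} that, for $M\in\Terms$ and $s\in T(M)$, $s$ is a redex
if and only if $M$ is, and $s$ is neutral if and only if $M$ is.

\subsection{Taylor expansion of B\"ohm trees}
The \emph{multiplicity} of a resource term or monomial is the positive integer
given by
\begin{gather*}
  m(x)=1,\qquad m(\lambda x.s)=m(\linj s)=m(\rinj s)=m(s),\\
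  m(\rappl s{\bar t})=m(s)\,m(\bar t),\qquad
  m([t_1,\dots,t_n])=\nu\prod_{i=1}^nm(t_i),
\end{gather*}
where $\nu$ is the product of the factorials of the numbers of repetitions in
$[t_1,\dots,t_n]$. Following~\cite{OV22}, we set
\[
  T(\BT(M))=\bigcup_{B\in\BT(M)}T(B),\qquad
  \BT(M)^*=\sum_{u\in T(\BT(M))}\frac1{m(u)}\,u.
\]

\begin{lem}\label{lem:bt}
We have $u\in T(\BT(M))$ if and only if $u$ is normal and $u\in T(L^n(M))$ for
some $n$.
\end{lem}
\begin{proof}
As $T(\bot)=\emptyset$, \eqref{eq:support} shows that $A\le B$ implies
$T(A)\subseteq T(B)$. Hence $T(\BT(M))=\bigcup_nT(\eBT(L^n(M)))$. It remains to
check, by induction on $N\in\Terms$, that $T(\eBT(N))$ is the set of normal
elements of $T(N)$. If $N$ has a head redex, both sets are empty. If
$N=P\oplus Q$, then $\linj p$ is normal exactly when $p$ is, and likewise for
$\rinj q$. If $N=\lambda\vec x.yQ_1\cdots Q_k$, an element of $T(N)$ is normal
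exactly when its monomials $\bar q_i\in T(Q_i)^!$ consist of normal terms. In
the last two cases the induction hypothesis concludes.
\end{proof}

\section{The adjoint of resource reduction}\label{sect:adjoint}

\subsection{A pairing on resource terms}
For a vector $S$ and a resource term $t$, we set
\[ \pair St=m(t)\,S_t, \]
and similarly for monomials. This is linear in $S$, and $\pair st$ is $m(t)$ if
$s=t$ and $0$ otherwise. In particular, terms with distinct constructors pair to
$0$, and so do monomials of distinct sizes.

\begin{lem}\label{lem:perm}
For any constructor $c$ of arity $k$, vectors $S_i$ and resource terms $t_i$,
\begin{equation}\label{eq:perm}
  \pair{c(S_1,\dots,S_k)}{c(t_1,\dots,t_k)}
  =\sum_{\sigma\in G_c}\prod_{i=1}^k\pair{S_i}{t_{\sigma(i)}}.
\end{equation}
For any monomials $\bar q=[q_1,\dots,q_n]$ and $\bar b_1,\dots,\bar b_k$,
\begin{equation}\label{eq:laplace}
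  \pair{\bar q}{\bar b_1\cdots\bar b_k}
  =\sum_{I\in\Parts_k(n)}\prod_{i=1}^k\pair{\bar q_{I_i}}{\bar b_i}.
\end{equation}
\end{lem}
\begin{proof}
The coefficient of $\bar t=[t_1,\dots,t_n]$ in $[S_1,\dots,S_n]$ is the sum of
$\prod_i(S_i)_{t'_i}$ over the distinct lists $(t'_1,\dots,t'_n)$ that enumerate
$\bar t$. Each such list is $(t_{\sigma(1)},\dots,t_{\sigma(n)})$ for exactly
$\nu$ permutations $\sigma$, and $m(\bar t)=\nu\prod_im(t_i)$. Therefore
\begin{equation}\label{eq:bag}
  \pair{[S_1,\dots,S_n]}{[t_1,\dots,t_n]}
  =\sum_{\sigma\in\mathfrak S_n}\prod_{i=1}^n\pair{S_i}{t_{\sigma(i)}}.
\end{equation}
Since $\pair{\rappl S{\bar T}}{\rappl s{\bar t}}=\pair Ss\pair{\bar T}{\bar t}$,
this gives~\eqref{eq:perm} for $c=@_n$. For the other constructors it is
immediate.

By~\eqref{eq:bag}, the left side of~\eqref{eq:laplace} is a sum over the
bijections from $\{1,\dots,n\}$ to the disjoint union of the index sets of the
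$\bar b_i$ (an empty sum if the sizes differ). Such a bijection amounts to a
tuple $I\in\Parts_k(n)$ and, for each $i$, a bijection from $I_i$ to the index
set of $\bar b_i$. Grouping the summands according to $I$ gives the right side.
\end{proof}

\begin{lem}[Step 1]\label{lem:coef}
If $t\in T(M)$ then $\pair{M^*}t=1$, that is, $M^*_t=1/m(t)$.
\end{lem}
\begin{proof}
By induction on $M$. Write $t=c(t_1,\dots,t_k)$ with $M\rhd c(M_1,\dots,M_k)$ and
$t_i\in T(M_i)$. By~\eqref{eq:taylor} and~\eqref{eq:perm},
$\pair{M^*}t=\frac1{|G_c|}\sum_{\sigma\in G_c}\prod_i\pair{M_i^*}{t_{\sigma(i)}}$.
Each factor is $1$, because $t_{\sigma(i)}\in T(M_i)$ by~\eqref{eq:unif}.
\end{proof}

\subsection{The adjoint of substitution}
An element $t$ of $T(P[Q/x])$ can be cut at the places where $P$ has the
variable $x$. This leaves a trunk $a\in T(P)$ and a monomial $\bar b\in T(Q)^!$
of severed branches. The next lemma says that cutting is adjoint to
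substitution.

\begin{lem}\label{lem:subst}
Let $P,Q\in\Terms$.
\begin{enumerate}
\item If $p\in T(P)$ and $\bar q\in T(Q)^!$, then
  $\supp(\nsubst p{\bar q})\subseteq T(P[Q/x])$.
\item For each $t\in T(P[Q/x])$ there are $a\in T(P)$ and $\bar b\in T(Q)^!$
  such that
  \[
    \pair{\nsubst p{\bar q}}t=\pair pa\pair{\bar q}{\bar b}
    \qquad\text{for all $p\in T(P)$ and $\bar q\in T(Q)^!$.}
  \]
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $P$. If $P=x$ then $p=x$, and $\nsubst p{\bar q}$ is $q$ if
$\bar q=[q]$ and $0$ otherwise. Both items hold, with $a=x$ and $\bar b=[t]$.

If $P\ne x$, the unfoldings of $P[Q/x]$ are the $c(P_1[Q/x],\dots,P_k[Q/x])$ for
$P\rhd c(P_1,\dots,P_k)$. Item~(1) then follows from~\eqref{eq:subst},
\eqref{eq:support} and the induction hypothesis.

For item~(2), write $t=c(t_1,\dots,t_k)$ with $t_i\in T(P_i[Q/x])$. The
induction hypothesis associates $a_i\in T(P_i)$ and $\bar b_i\in T(Q)^!$ with
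each $t_i$. Set
\[ a=c(a_1,\dots,a_k),\qquad\bar b=\bar b_1\cdots\bar b_k. \]
Let $p\in T(P)$, and let $\bar q\in T(Q)^!$ have size $n$. If the constructor of
$p$ is not $c$, both sides vanish. Otherwise $p=c(p_1,\dots,p_k)$ with
$p_i\in T(P_i)$. By~\eqref{eq:unif}, $p_i\in T(P_{\sigma(i)})$ for every
$\sigma\in G_c$, so the induction hypothesis for $t_{\sigma(i)}$ applies to
$p_i$. Hence
\begin{align*}
  \pair{\nsubst p{\bar q}}t
  &=\sum_{I\in\Parts_k(n)}\ \sum_{\sigma\in G_c}\
    \prod_i\pair{\nsubst{p_i}{\bar q_{I_i}}}{t_{\sigma(i)}}
  &&\text{by \eqref{eq:subst}, \eqref{eq:perm}}\\
  &=\sum_{\sigma\in G_c}\Big(\prod_i\pair{p_i}{a_{\sigma(i)}}\Big)
    \sum_{I\in\Parts_k(n)}\prod_i\pair{\bar q_{I_i}}{\bar b_{\sigma(i)}}
  &&\text{by induction}\\
  &=\pair pa\pair{\bar q}{\bar b}
  &&\text{by \eqref{eq:laplace}, \eqref{eq:perm},}
\end{align*}
where the last line uses $\bar b_{\sigma(1)}\cdots\bar b_{\sigma(k)}=\bar b$.
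\end{proof}

\begin{exa}
Take $P=yx$ and $Q=z\oplus z$, and write $v=\linj z$ and $w=\rinj z$. Cutting
$t=\rappl y{[v,v,w]}$ gives $a=\rappl y{[x,x,x]}$ and $\bar b=[v,v,w]$. We have
$\nsubst a{\bar b}=6t$ and $m(t)=2$, so
$\pair{\nsubst a{\bar b}}t=12=m(a)\,m(\bar b)$.

The hypothesis $p\in T(P)$ matters. The term $p=\rappl y{[x,z]}$ lies in no
$T(P)$, and $\nsubst p{[z]}=\rappl y{[z,z]}$ pairs with itself to $2$, although
$m(p)\,m([z])=1$.
\end{exa}

\subsection{The adjoint of hereditary head reduction}

\begin{lem}\label{lem:step}
Let $M\in\Terms$.
\begin{enumerate}
\item If $s\in T(M)$, then $\supp(L(s))\subseteq T(L(M))$.
\item For each $t\in T(L(M))$ there is $t^\circ\in T(M)$ such that
  $\pair{L(s)}t=\pair s{t^\circ}$ for all $s\in T(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $M$. If $M=(\lambda x.P)Q$, the elements of $T(M)$ are the
$s=\rappl{\lambda x.p}{\bar q}$ with $p\in T(P)$ and $\bar q\in T(Q)^!$, and
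$L(s)=\nsubst p{\bar q}$. We apply Lemma~\ref{lem:subst} and take
$t^\circ=\rappl{\lambda x.a}{\bar b}$, for which
$\pair s{t^\circ}=\pair pa\pair{\bar q}{\bar b}$.

If $M$ is $(P\oplus Q)N$ or $\lambda x.(P\oplus Q)$, then $L$ acts on $T(M)$ by
moving a marker $\mathsf l$ or $\mathsf r$ to the root. This is a bijection onto
$T(L(M))$ that preserves $m$, and we take for $t^\circ$ the preimage of $t$.

Suppose now that $M$ is not a redex, so that no element of $T(M)$ is. Given an
unfolding $M\rhd c(M_1,\dots,M_k)$, let $f_i$ be the identity if $M=PQ$ with $P$
not neutral and $i>1$, and let $f_i=L$ otherwise. By the two definitions of $L$,
the unfoldings of $L(M)$ are the $c(f_1(M_1),\dots,f_k(M_k))$, and
\[
  L(c(s_1,\dots,s_k))=c(f_1(s_1),\dots,f_k(s_k))
  \qquad\text{whenever each $s_i\in T(M_i)$.}
\]
Item~(1) follows from the induction hypothesis.

For item~(2), write $t=c(t_1,\dots,t_k)$ with $t_i\in T(f_i(M_i))$. Let
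$t_i^\circ\in T(M_i)$ be given by the induction hypothesis if $f_i=L$, and be
$t_i$ otherwise. Set $t^\circ=c(t_1^\circ,\dots,t_k^\circ)$. If the constructor
of $s\in T(M)$ is not $c$, both sides vanish. Otherwise $s=c(s_1,\dots,s_k)$
with $s_i\in T(M_i)$. Since $M_{\sigma(i)}=M_i$ and $f_{\sigma(i)}=f_i$ for
$\sigma\in G_c$, \eqref{eq:perm} gives
\[
  \pair{L(s)}t
  =\sum_{\sigma\in G_c}\prod_i\pair{f_i(s_i)}{t_{\sigma(i)}}
  =\sum_{\sigma\in G_c}\prod_i\pair{s_i}{t^\circ_{\sigma(i)}}
  =\pair s{t^\circ}.\qedhere
\]
\end{proof}

\section{Normalizing the Taylor expansion}\label{sect:nf}

\subsection{The antecedent of a normal term}

\begin{thm}[Steps 3 to 5]\label{thm:antecedent}
Let $M\in\Terms$.
\begin{enumerate}
\item If $s\in T(M)$, then $\supp(\NF(s))\subseteq T(\BT(M))$.
\item For each $u\in T(\BT(M))$ there is $s_u\in T(M)$ such that
  $\pair{\NF(s)}u=\pair s{s_u}$ for all $s\in T(M)$.
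\end{enumerate}
\end{thm}
\begin{proof}
Let $s\in T(M)$. By Lemma~\ref{lem:step}(1),
$\supp(L^n(s))\subseteq T(L^n(M))$ for all $n$. Taking $n$ such that
$L^n(s)=\NF(s)$, we obtain item~(1) from Lemma~\ref{lem:bt}.

The same inclusion lets us apply Lemma~\ref{lem:step}(2), for the term $L^n(M)$,
to each summand of $L^n(s)$. So each $t\in T(L^{n+1}(M))$ has some
$t^\circ\in T(L^n(M))$, independent of $s$, such that
\begin{equation}\label{eq:iterate}
  \pair{L^{n+1}(s)}t=\pair{L^n(s)}{t^\circ}.
\end{equation}
Now let $u\in T(\BT(M))$. By Lemma~\ref{lem:bt}, $u$ is normal and lies in some
$T(L^n(M))$. Applying~\eqref{eq:iterate} $n$ times, we find $s_u\in T(M)$ such
that $\pair{L^n(s)}u=\pair s{s_u}$ for all $s\in T(M)$.

It remains to see that further steps leave this number unchanged. As $L(u)=u$,
Lemma~\ref{lem:step}(1) gives $u\in T(L^j(M))$ for all $j\ge n$. For such $j$,
Lemma~\ref{lem:step}(2) for $L^j(M)$ gives
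$\pair u{u^\circ}=\pair{L(u)}u=m(u)\ne0$, so $u^\circ=u$.
Then~\eqref{eq:iterate} reads $\pair{L^{j+1}(s)}u=\pair{L^j(s)}u$. Hence
$\pair{\NF(s)}u=\pair{L^n(s)}u=\pair s{s_u}$.
\end{proof}

\subsection{Commutation}

\begin{thm}
Let $M\in\Terms$. The sums $\NF(s)$, for $s\in T(M)$, have pairwise disjoint
supports. The vector $\NF(M^*)=\sum_{s\in T(M)}M^*_s\,\NF(s)$ is therefore well
defined, and
\[ \BT(M)^*=\NF(M^*). \]
\end{thm}
\begin{proof}
Let $u$ be a resource term, and apply Theorem~\ref{thm:antecedent}. If
$u\notin T(\BT(M))$, it occurs in no $\NF(s)$ with $s\in T(M)$, and its
coefficient is $0$ on both sides. Otherwise it occurs in $\NF(s)$ for $s=s_u$
only, with coefficient $m(s_u)/m(u)$. This proves disjointness, and
Lemma~\ref{lem:coef} gives\footnote{Theorem~\ref{thm:antecedent} is a statement
about natural numbers, and Lemma~\ref{lem:coef} only divides by factorials. The
result thus holds with coefficients in any commutative semiring in which the
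positive integers are invertible.}
\[
  \NF(M^*)_u=\frac1{m(s_u)}\cdot\frac{m(s_u)}{m(u)}=\frac1{m(u)}=\BT(M)^*_u.
  \qedhere
\]
\end{proof}

\end{document}
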